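\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{prop}[Theo]{Proposition}
\newtheorem{cor}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[Theo]{Definition}
\theoremstyle{remark}
\newtheorem*{remas}{Remarks}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}

\begin{document}

\title[Axisymmetric stratified flows without moment conditions]
{Global well-posedness and inviscid limit for the axisymmetric stratified Navier--Stokes system without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional stratified Navier--Stokes system with viscosity $\nu\ge0$ and axisymmetric data without swirl in $B^s_{p,q}\times B^{s-2}_{p,q}$. We prove global well-posedness, with bounds uniform as $\nu\to0$, in the whole range of local well-posedness when $1<p\le3$, and for $s\ge\frac43+\frac2p$ when $3<p\le\infty$ (with finite energy if $p=\infty$). For $q<\infty$ the inviscid limit holds in the norm of the data. We make no assumption on the moments of the density or on $\omega/r$. In particular, the result covers all axisymmetric data without swirl in $H^s\times H^{s-2}$, $s>\frac52$, and in the critical space $B^{5/2}_{2,1}\times B^{1/2}_{2,1}$. It also covers finite energy velocities of class $C^{1,1/3}$, which is the optimal H\"older regularity.
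\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

We are concerned with the stratified Navier--Stokes, or Boussinesq, system in $\RR^3$:
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\partial_tv+v\cdot\nabla v-\nu\Delta v+\nabla\Pi=\rho\,e_z,\\
\partial_t\rho+v\cdot\nabla\rho-\Delta\rho=0,\\
\dv v=0,\\
(v,\rho)_{|t=0}=(v^0,\rho^0).
\end{array}\right.
\end{equation}
The unknowns are the velocity $v$ and the density $\rho$. The pressure is determined by $\nabla\Pi=\nabla\Delta^{-1}\dv(\rho e_z-v\cdot\nabla v)$. We allow any viscosity $\nu\ge0$, and $\nu=0$ gives the stratified Euler system. For $\rho=0$ one recovers the Navier--Stokes and Euler equations, so a global theory for large data needs some structure.

\begin{defi}
Let $(r,\theta,z)$ be the cylindrical coordinates. A scalar function is \emph{axisymmetric} if it depends only on $(r,z)$. A velocity field is \emph{axisymmetric} (without swirl) if $v=v^r(r,z)e_r+v^z(r,z)e_z$. A field of the form $\Omega=\Omega^\theta(r,z)e_\theta$ is called \emph{azimuthal}.
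\end{defi}

For an axisymmetric solution the vorticity $\omega=\curl v$ is azimuthal. With $\zeta=\omega^\theta/r$ one has
\begin{align}
\partial_t\omega+v\cdot\nabla\omega-\nu\Delta\omega&=\frac{v^r}{r}\,\omega-\partial_r\rho\,e_\theta,\label{om}\\
\partial_t\zeta+v\cdot\nabla\zeta-\nu\Big(\Delta+\frac2r\partial_r\Big)\zeta&=-\frac{\partial_r\rho}{r}.\label{ze}
\end{align}

When $\rho=0$, the Lebesgue norms of $\zeta$ do not increase. This is the basis of the global results of Ukhovskii and Yudovich \cite{UY}, Saint Raymond \cite{SR}, Shirota and Yanagisawa \cite{SY} and Danchin \cite{Da}. Abidi, Hmidi and Keraani \cite{AHK} treated the Euler equations in the critical spaces $B^{1+3/p}_{p,1}$, and Hmidi and Zerguine \cite{HZ} obtained bounds uniform in $\nu$ in these spaces. Both works assume $\zeta^0\in L^{3,1}$, which is automatic for $p<3$. Shao, Wei and Zhang \cite{SWZ} replaced $L^{3,1}$ by $L^{3,\infty}$ for H\"older continuous vorticities, and so reached velocities of class $C^{1,1/3}$. In the other direction, axisymmetric Euler flows of class $C^{1,\alpha}$ can blow up. This was shown by Elgindi \cite{El} for small $\alpha$, and by Shkoller \cite{Sh} and Chen \cite{Ch} for every $\alpha<\frac13$; see also \cite{BC}.

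For the coupled system with fixed $\nu>0$, global results can be found in \cite{HR2,HHZ}. They rely on the viscous dissipation. Without it, the right-hand side of \eqref{ze} costs two derivatives of $\rho$ near the axis, which is all that the heat equation provides. Hmidi and Rousset \cite{HR1} overcame this difficulty for $\nu=0$. They proved global well-posedness for $(v^0,\rho^0)\in H^s\times H^{s-2}$, $s>\frac52$, under the additional conditions
\begin{equation}\label{extra}
\rho^0\in L^m\ \text{ for some } m>6,\qquad r^2\rho^0\in L^2,
\end{equation}
and they described the moment condition as probably technical. Still under \eqref{extra}, Sulaiman treated $B^{5/2}_{2,1}\times B^{1/2}_{2,1}$ for $\nu=0$ in \cite{S1}. In \cite{S2}, which is the closest work to ours, she obtained bounds uniform in $\nu$ and the strong inviscid limit in $H^s\times H^{s-2}$, $s>\frac52$. The critical case was left open there. We know of no result for $\nu=0$, or uniform in $\nu$, that dispenses with \eqref{extra}.

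We remove both conditions in \eqref{extra}, settle the critical case, and extend the theory to the Besov scale. Let $\XX^s_{p,q}$ be the space of pairs $(v,\rho)$ with $\dv v=0$ in
\[
B^s_{p,q}\times B^{s-2}_{p,q}\quad\text{if } p<\infty,\qquad
(B^s_{\infty,q}\cap L^2)\times(B^{s-2}_{\infty,q}\cap L^2)\quad\text{if } p=\infty.
\]

\begin{Theo}\label{theo1}
Let $1\le q\le\infty$, and assume one of the following:
\begin{itemize}
\item[(i)] $1<p\le3$, and either $s>1+\frac3p$ or $(s,q)=(1+\frac3p,1)$;
\item[(ii)] $3<p\le\infty$ and $s\ge\frac43+\frac2p$.
\end{itemize}
Let $(v^0,\rho^0)\in\XX^s_{p,q}$ be axisymmetric.

\smallskip
\noindent{\rm(a)} For every $\nu\ge0$, the system \eqref{NS} has a unique global solution such that
\[
(v_\nu,\rho_\nu)\in L^\infty_{\rm loc}(\RR_+;\XX^s_{p,q}),\qquad \rho_\nu\in L^1_{\rm loc}(\RR_+;L^p\cap W^{1,\infty}).
\]
On each interval $[0,T]$ these norms are bounded uniformly for $\nu\in[0,\infty)$ in case {\rm(i)}, and uniformly for bounded $\nu$ in case {\rm(ii)}. If $q<\infty$, the solution is continuous in time with values in $B^s_{p,q}\times B^{s-2}_{p,q}$.

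\smallskip
\noindent{\rm(b)} Let $(v,\rho)$ be the solution for $\nu=0$, and let $T>0$. If $q<\infty$, then
\[
\lim_{\nu\to0}\|(v_\nu-v,\rho_\nu-\rho)\|_{L^\infty_T(B^s_{p,q}\times B^{s-2}_{p,q})}=0.
\]
If $q=\infty$, this holds with any $s'<s$ in place of $s$. Moreover, if $p<\infty$ and either $s\ne2$ or $q=1$, then
\begin{equation}\label{rate}
\|(v_\nu-v,\rho_\nu-\rho)\|_{L^\infty_TL^p}\le C\,\nu^{\min(s,2)/2},\qquad 0<\nu\le1.
\end{equation}
\end{Theo}

\begin{remas}
(1) The case $p=q=2$ is the theorem of \cite{S2} without the hypotheses \eqref{extra}. The case $(s,p,q)=(\frac52,2,1)$ is the critical case left open there.

(2) Condition (i) is the usual condition for local well-posedness of the Euler equations. Bourgain and Li \cite{BL} proved ill-posedness for $s=1+\frac3p$ and $q>1$, by a construction based on axisymmetric flows without swirl.

(3) For $p=\infty$ the condition $s\ge\frac43$ is optimal. Indeed, by \cite[Theorem 1.1]{Sh}, for each $0<\alpha<\frac13$ there is an axisymmetric $v^0\in C^{1,\alpha}\cap L^2$ whose Euler solution satisfies $\int_0^{T^*}\|\omega\|_{L^\infty}dt=\infty$ for some $T^*<\infty$. So (a) fails for $1<s<\frac43$, already with $\rho^0=0$ and $\nu=0$. For $3<p<\infty$, the number $\frac43+\frac2p$ is the regularity of a velocity whose vorticity has a cusp $r^{1/3}$ along a segment of the axis. We expect it to be optimal too, but we do not prove this.

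(4) For $p\ge3$ the hypotheses do not imply $\zeta^0\in L^{3,1}$. In case (ii) they do not even imply $\zeta^0\in L^{3,\infty}$, and $\rho^0$ may have negative regularity. For $3\le p<\infty$ and $s\le2$ we have not found the statement in the literature even when $\rho=0$.
\end{remas}

Let us describe the proof. The works \cite{HR1,S1,S2} rest on commutator estimates in which the moment $(x_1,x_2)\rho$ appears, because the bound on $\nabla v$ given by $\zeta$ grows with $r$. We use no such estimate. Suppose for simplicity that the energy is bounded and that $\|\zeta\|_{L^\infty}\le\eps^{-7/2}$. Then
\[
|v|\lesssim\eps^{-2}(r+\eps)^{1/2}.
\]
Interior parabolic estimates at the scale $\eps^2(r+\eps)^{-1/2}$ give $|\nabla^2\rho|\lesssim\eps^{-3}$ for $r\le\eps$. For $r\ge\eps$ only one derivative of $\rho$ is needed, and the factor $1/r$ in \eqref{ze} absorbs the growth of $v$. The source in \eqref{ze} is therefore \emph{sublinear}:
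\[
\|\partial_r\rho/r\|_{L^\infty}\lesssim\eps^{-3}=\big(\eps^{-7/2}\big)^{6/7}.
\]
The viscosity plays no role in this argument. For rough data we split $\zeta$ into the part created by the buoyancy, which is bounded, and a transported part. We control the latter in weak $L^3$ on horizontal slabs, by showing that it cannot travel too far along the axis.

Several ingredients are borrowed. Pointwise bounds on $v$ in terms of $\zeta$ and the energy go back to Lim and Jeong \cite{LJ}, following Feng and \v Sver\'ak \cite{FS}. We handle infinite energy by Calder\'on's splitting of the data \cite{Ca}. Transporting each dyadic block of the vorticity separately is an idea of Vishik \cite{Vi}, adapted to axisymmetric flows in \cite{AHK,HZ}. The logarithmic use of weak $L^3$ comes from \cite{SWZ}. For the strong convergence we use frequency weights as in \cite{S2}.

Section \ref{sec2} contains the Besov and linear estimates. Section \ref{sec3} gives the pointwise bounds on the velocity. Theorem \ref{theo1} is proved in Section \ref{sec4}.

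\section{Tools and functional spaces}\label{sec2}

\subsection{Notation}
We write $\|\cdot\|_m$ for the norm of $L^m(\RR^3)$, $B(x,\ell)$ for the ball of center $x$ and radius $\ell$, and $\langle r\rangle=(1+r^2)^{1/2}$. The notation $a\lesssim b$ means $a\le Cb$, where $C$ depends at most on the fixed exponents. A function is called \emph{smooth} if it belongs to $W^{k,m}$ for all $k\ge0$ and $1<m\le\infty$.

Convolution with a radial kernel and the Leray projector $\mathbb P$ commute with orthogonal maps. Hence they preserve axisymmetric and azimuthal fields. Differentiation in the direction $e_\theta$ shows that, for $v,\rho$ axisymmetric and $\Omega$ azimuthal,
\begin{equation}\label{axis}
\frac{|v^r|}{r}\le|\nabla v|,\qquad\frac{|\Omega|}{r}\le|\nabla\Omega|,\qquad\frac{|\partial_r\rho|}{r}\le|\nabla^2\rho|.
\end{equation}
If these objects are smooth, so are $v^r/r$, $\Omega^\theta/r$ and $\partial_r\rho/r$.

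\subsection{Besov spaces and propagation of regularity}
Let $(\Delta_j)_{j\ge-1}$ be the inhomogeneous Littlewood--Paley operators, with radial symbols, and let $S_j=\sum_{k<j}\Delta_k$. Then $\|f\|_{B^s_{p,q}}=\|(2^{js}\|\Delta_jf\|_p)_j\|_{\ell^q}$. We refer to \cite[Chapter 2]{BCD} for Bernstein's inequalities, Bony's decomposition and the bound
\begin{equation}\label{heat}
\|e^{t\Delta}\Delta_jf\|_p\lesssim e^{-c4^jt}\|\Delta_jf\|_p,\qquad j\ge0,\quad 1\le p\le\infty.
\end{equation}

A \emph{weight} is a sequence $\Psi$ with $\Psi_{-1}=1$ and $\Psi_j\le\Psi_{j+1}\le2\Psi_j$. For a solution of \eqref{NS} we set
\begin{align*}
F(t)&=\Big\|\Psi_j2^{js}\Big(\|\Delta_jv\|_{L^\infty_tL^p}+4^{-j}\|\Delta_j\rho\|_{L^\infty_tL^p}+\|\Delta_j\rho\|_{L^1_tL^p}\Big)\Big\|_{\ell^q},\\
F_0&=\Big\|\Psi_j2^{js}\Big(\|\Delta_jv^0\|_p+4^{-j}\|\Delta_j\rho^0\|_p\Big)\Big\|_{\ell^q}.
\end{align*}
When $p=\infty$ we add $\|v^0\|_2+\|\rho^0\|_2$ to $F_0$. If the data lie in $\XX^s_{p,q}$ and $q<\infty$, there is a weight with $\Psi_j\to\infty$ and $F_0<\infty$. Indeed, a convergent series still converges after multiplication by a sequence that increases slowly enough to infinity. No symmetry is needed in this subsection.

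\begin{prop}\label{besov}
Let $1<p\le\infty$, $1\le q\le\infty$ and $s>1$. Every smooth solution of \eqref{NS} satisfies
\[
F(t)\le C(1+t)F_0\exp\Big(C(1+t)\int_0^tL(\tau)\,d\tau\Big),\qquad L=\|v\|_{W^{1,\infty}}+\|v\|_\infty^2+\|\nabla\rho\|_\infty,
\]
with $C$ independent of $\nu\ge0$. If $\Psi\equiv1$ and $s<3$, the term $\|\nabla\rho\|_\infty$ can be omitted from $L$.
\end{prop}

\begin{proof}
Let $R_jf=[\Delta_j,v\cdot\nabla]f$ and $\widetilde\Delta_k=\Delta_{k-1}+\Delta_k+\Delta_{k+1}$. Bony's decomposition and $\dv v=0$ give
\begin{align*}
R_jf={}&\sum_{|k-j|\le4}[\Delta_j,S_{k-1}v]\cdot\nabla\Delta_kf-\sum_{k\ge j-2}\Delta_kv\cdot\nabla S_{k+2}\Delta_jf\\
&+\Delta_j\dv\sum_{k\ge j-3}\Delta_kv\,\widetilde\Delta_kf+\sum_{|k-j|\le4}\Delta_j(\Delta_kv\cdot\nabla S_{k-1}f).
\end{align*}
We have $\|\Delta_kv\|_\infty\lesssim2^{-k}\|v\|_{W^{1,\infty}}$, and $[\Delta_j,S_{k-1}v]$ has norm $\lesssim2^{-j}\|\nabla v\|_\infty$ on $L^p$. So the first three sums are bounded in $L^p$ by
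\[
C\|v\|_{W^{1,\infty}}\sum_{k\ge j-5}2^{j-k}\|\Delta_kf\|_p.
\]
The last sum is bounded by each of
\begin{equation}\label{last}
C\|\nabla f\|_\infty\sum_{|k-j|\le4}\|\Delta_kv\|_p\qquad\text{and}\qquad C\|v\|_{W^{1,\infty}}\sum_{k\le j+2}2^{k-j}\|\Delta_kf\|_p.
\end{equation}

Since $\dv(v\cdot\nabla\Delta_jv)=\dv(\Delta_jv\cdot\nabla v)$, we have
\[
\Delta_j\nabla\Pi=\nabla\Delta^{-1}\dv(\Delta_j\rho\,e_z-R_jv-\Delta_jv\cdot\nabla v).
\]
The operator $\nabla\Delta^{-1}\dv$ is bounded on $L^p$ for $1<p<\infty$, and on $L^\infty$ after localization to a dyadic annulus. The $L^p$ estimate for $\partial_t+v\cdot\nabla-\nu\Delta$ then gives
\[
\|\Delta_jv\|_{L^\infty_tL^p}\lesssim\|\Delta_jv^0\|_p+\int_0^t\big(\|R_jv\|_p+\|\nabla v\|_\infty\|\Delta_jv\|_p+\|\Delta_j\rho\|_p\big)d\tau,
\]
unless $(p,j)=(\infty,-1)$. In that case we use instead $\|\Delta_{-1}v\|_\infty\lesssim\|v\|_2\le\|v^0\|_2+t\|\rho^0\|_2$.

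For $j\ge0$, Duhamel's formula and \eqref{heat} yield
\[
\|\Delta_j\rho\|_{L^\infty_tL^p}+4^j\|\Delta_j\rho\|_{L^1_tL^p}\lesssim\|\Delta_j\rho^0\|_p+\int_0^t\big(2^j\|v\|_\infty\|\Delta_j\rho\|_p+\|R_j\rho\|_p\big)d\tau.
\]
By Young's inequality, $2^j\|v\|_\infty$ may be replaced here by $\|v\|_\infty^2$. For $j=-1$, the $L^p$ estimate for $\partial_t+v\cdot\nabla-\Delta$ gives the same bound with an extra factor $1+t$.

We insert the bound on $\|\Delta_j\rho\|_{L^1_tL^p}$ in the velocity estimate and take the weighted $\ell^q$ norms. The sums over $k\ge j-5$ are handled by Young's inequality for sequences, since $s-2>-1$ and $\Psi_j\le32\Psi_k$. With the first bound in \eqref{last} we obtain
\[
F(t)\le C(1+t)\Big(F_0+\int_0^tLF\,d\tau\Big),
\]
and Gronwall's lemma applies. If $\Psi\equiv1$ and $s-2<1$, we can use the second bound in \eqref{last} for $f=\rho$.
\end{proof}

For smooth data and $\nu\ge0$, the classical iteration scheme (as in \cite[Chapter 7]{BCD}) gives a unique maximal smooth solution. It can be continued as long as its Sobolev norms stay bounded, and it is axisymmetric if the data are.

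\begin{cor}\label{local}
Let $\Psi\equiv1$ and $1<s<3$, with $s>1+\frac3p$ or $(s,q)=(1+\frac3p,1)$. Then
\begin{equation}\label{emb}
\|v\|_{L^\infty_tW^{1,\infty}}+\|\rho\|_{L^1_t(L^p\cap W^{1,\infty})}\lesssim F(t),
\end{equation}
and smooth solutions have the following properties, with constants independent of $\nu$.
\begin{itemize}
\item[(a)] If $\|v\|_{L^\infty_TW^{1,\infty}}\le\Lambda$, then $\|\rho\|_{L^1_TW^{1,\infty}}\le C(F_0,\Lambda,T)$. In particular, the solution can be continued as long as $\|v\|_{W^{1,\infty}}$ stays bounded.
\item[(b)] There is $c>0$ such that, if $t(1+t)^3(F_0+F_0^2)\le c$, then the solution exists on $[0,t]$ and $F(t)\le C(1+t)F_0$.
\end{itemize}
\end{cor}

\begin{proof}
Bernstein's inequality gives \eqref{emb}. The last assertion of Proposition \ref{besov} gives the bound in (a), after which the first assertion controls all Sobolev norms. For (b), the last assertion applies with $L\lesssim F+F^2$, and we conclude by a continuity argument.
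\end{proof}

\subsection{Estimates for transport-diffusion equations}
We first record the interior estimates that we need for the density.

\begin{lem}\label{interior}
Let $\rho$ be a classical solution of $\partial_t\rho+v\cdot\nabla\rho=\Delta\rho$ in $Q=(t-\lambda^2,t]\times B(x,\lambda)$, with $|v|\le\lambda^{-1}$ in $Q$. Then
\[
|\nabla\rho(t,x)|\lesssim\lambda^{-1}\|\rho\|_{L^\infty(Q)}.
\]
If in addition $|v(\tau,y)-v(\tau,y')|\le\lambda^{-4/3}|y-y'|^{1/3}$ in $Q$, then
\[
|\nabla^2\rho(t,x)|\lesssim\lambda^{-2}\|\rho\|_{L^\infty(Q)}.
\]
\end{lem}

\begin{proof}
By scaling we may assume $\lambda=1$ and $|\rho|\le1$. The interior $W^{2,1}_{10}$ estimate \cite[Chapter VII]{Li} and the parabolic Sobolev embedding bound $\rho$ and $\nabla\rho$ in $L^\infty_tC^{1/2}_x$ on a smaller cylinder. This proves the first claim. Let $\chi$ be a cut-off supported in that cylinder, vanishing near its parabolic boundary and equal to $1$ near $(t,x)$. Under the second hypothesis, $(\partial_t-\Delta)(\chi\rho)$ is bounded in $L^\infty_tC^{1/3}(\RR^3)$. We conclude by Duhamel's formula and $\|\nabla^2e^{\tau\Delta}h\|_\infty\lesssim\tau^{-5/6}\|h\|_{C^{1/3}}$.
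\end{proof}

Next, let $v$ be a smooth axisymmetric divergence-free field, given for $t\ge t_0\ge0$, and set
\[
A(t)=\int_{t_0}^t\|v^r/r\|_\infty\,d\tau,\qquad V(t)=\int_{t_0}^t\|\nabla v\|_\infty\,d\tau.
\]
We consider the linear equation
\begin{equation}\label{lin}
\partial_t\Omega+v\cdot\nabla\Omega-\nu\Delta\Omega=\frac{v^r}{r}\,\Omega+G,
\end{equation}
with $G$ and $\Omega(t_0)$ smooth and azimuthal. Its solution is smooth and azimuthal. For $D\ge1$ and $z_0\in\RR$ we define
\[
\phi(x)=\phi_1\Big(\frac{x-z_0e_z}{D}\Big),\qquad\phi_1(x)=\frac{\langle r\rangle}{\langle r\rangle+z^2}.
\]
Differentiating $\log\phi_1$ gives $|\nabla\phi_1|\lesssim\langle r\rangle^{-1/2}\phi_1$ and $|\nabla^2\phi_1|\lesssim\phi_1$. Hence
\begin{equation}\label{phi}
|\nabla\phi|\lesssim D^{-1/2}(1+r)^{-1/2}\phi,\qquad|\nabla^2\phi|\lesssim\phi,\qquad\int_\RR\phi\,dz\le\pi D\langle r\rangle^{1/2}.
\end{equation}
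Moreover $\phi\le1$ everywhere, and $\phi\ge\frac12$ for $|z-z_0|\le1$.

\begin{lem}\label{linear}
Let $\Omega$ solve \eqref{lin}, let $f=\Omega^\theta/r$, and let $2\le m\le\infty$. Then
\begin{align}
\|\Omega(t)\|_m&\le e^{A(t)}\Big(\|\Omega(t_0)\|_m+\int_{t_0}^t\|G\|_m\,d\tau\Big),\label{l1}\\
\|\nabla\Omega(t)\|_\infty&\le e^{CV(t)}\Big(\|\nabla\Omega(t_0)\|_\infty+\int_{t_0}^t\|\nabla G\|_\infty\,d\tau\Big),\label{l2}\\
\|f(t)\|_m&\le\|f(t_0)\|_m+\int_{t_0}^t\|G/r\|_m\,d\tau.\label{l3}
\end{align}
If $G=0$, $m<\infty$ and $|v(\tau,x)|\le a(\tau)(1+r)^{1/2}$, then
\begin{equation}\label{l4}
\int\phi|f(t)|^mdx\le\exp\Big(CD^{-1/2}\int_{t_0}^ta\,d\tau+C\nu t\Big)\int\phi|f(t_0)|^mdx.
\end{equation}
\end{lem}

\begin{proof}
The bound \eqref{l1} is the usual $L^m$ estimate. For \eqref{l2} we differentiate \eqref{lin} and apply the maximum principle. The only term that needs a comment is controlled by \eqref{axis}:
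\[
\Big|\nabla\frac{v^r}{r}\Big|\,|\Omega|=\Big|\nabla v^r-\frac{v^r}{r}e_r\Big|\,\frac{|\Omega|}{r}\lesssim|\nabla v|\,|\nabla\Omega|.
\]
The function $f$ solves \eqref{ze} with right-hand side $G^\theta/r$. So, for $m<\infty$,
\[
\Big(\partial_t+v\cdot\nabla-\nu\Delta-\frac{2\nu}r\partial_r\Big)|f|^m\le m|f|^{m-1}\frac{|G|}r.
\]
We integrate against $\phi$, using
\[
\int\phi\,\frac2r\partial_r|f|^mdx=-4\pi\int_\RR(\phi|f|^m)_{|r=0}\,dz-\int\frac2r\partial_r\phi\,|f|^mdx.
\]
The term on the axis is nonpositive. Therefore
\[
\frac d{dt}\int\phi|f|^m\le\int\Big(v\cdot\nabla\phi+\nu\Delta\phi-\frac{2\nu}r\partial_r\phi\Big)|f|^m+m\int\phi|f|^{m-1}\frac{|G|}r.
\]
Now \eqref{l4} follows from \eqref{phi} and \eqref{axis}. The same computation with $\phi\equiv1$ gives \eqref{l3}, where the case $m=\infty$ is obtained as a limit.
\end{proof}

\section{Pointwise estimates for the velocity}\label{sec3}

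In this section $v$ is a smooth axisymmetric divergence-free field, $\omega=\curl v$ and $\zeta=\omega^\theta/r$. We write $\MM_\ell h(x)$ for the average of $|h|$ over $B(x,\ell)$, and we set
\[
E=\|v\|_{L^2+L^\infty},\qquad\mu_n(f)=2^{-n}\|\MM_{2^{-n}}f\|_\infty\quad(n\ge0).
\]
We also use the weak $L^3$ norm on slabs,
\[
\|f\|_*=\sup_S\,|S|^{-2/3}\int_S|f|\,dx\le\|f\|_3.
\]
Here $S$ runs over the sets of finite positive measure contained in some slab $\{|z-z_0|\le1\}$. If $\Omega$ is azimuthal and $f=\Omega^\theta/r$, then
\begin{equation}\label{mu}
\mu_n(f)\lesssim\min\big(2^{-n}\|f\|_\infty,\ \|f\|_*,\ 2^n\|\Omega\|_3,\ \|\Omega\|_\infty\big).
\end{equation}
The last two bounds follow from H\"older's inequality and $\|1/r\|_{L^m(B(x,\ell))}\lesssim\ell^{3/m-1}$ for $m=\frac32$ and $m=1$.

Fix a radial $\psi\in C_c^\infty(B(0,1))$ with integral $1$. Put $\psi_\ell=\ell^{-3}\psi(\cdot/\ell)$, $J_\ell v=\psi_\ell*v$ and $w_\ell=J_{\ell/2}v-J_\ell v$. For every $\ell>0$,
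\begin{equation}\label{tele}
v=J_\ell v+\sum_{n\ge0}w_{2^{-n}\ell}.
\end{equation}
The next lemma is a local form of the Biot--Savart law. The bound \eqref{str} is a local version of an inequality from \cite{SY}.

\begin{lem}\label{BS}
For $i=0,1$ we have the pointwise bounds
\begin{equation}\label{bs}
|\nabla^iJ_\ell v|\lesssim\ell^{-i}\MM_\ell v,\qquad|\nabla^iw_\ell|\lesssim\ell^{1-i}\MM_\ell\omega.
\end{equation}
Moreover,
\begin{align}
\|v\|_{C^{1/3}}&\lesssim E+\|\omega\|_\infty,\label{hol}\\
\|v^r/r\|_\infty&\lesssim E+\sum_{n\ge0}\mu_n(\zeta).\label{str}
\end{align}
\end{lem}

\begin{proof}
The function $\psi_{1/2}-\psi$ is radial and has mean zero. By Newton's theorem it equals $\Delta H$ for some $H\in C_c^\infty(B(0,1))$. Since $\Delta v=-\curl\omega$, we get $w_\ell=-\ell^2\curl(H_\ell*\omega)$ with $H_\ell=\ell^{-3}H(\cdot/\ell)$. This proves the second bound in \eqref{bs}, and the first is immediate. Then \eqref{hol} follows from \eqref{tele} with $\ell=1$, because $\MM_1v\lesssim E$.

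Finally, $\MM_\ell\omega\le(r+\ell)\MM_\ell\zeta$. So \eqref{axis} and \eqref{bs} give
\[
\frac{|w_\ell^r|}r\le\min\Big(\frac{|w_\ell|}r,|\nabla w_\ell|\Big)\lesssim\frac{\ell}{r+\ell}\,\MM_\ell\omega\le\ell\,\MM_\ell\zeta,\qquad\frac{|(J_1v)^r|}r\lesssim E.
\]
Summing over $\ell=2^{-n}$ gives \eqref{str}.
\end{proof}

\begin{prop}\label{velocity}
Let $0<\eps\le1$. Assume that $\zeta=\zeta^\sharp+\zeta^\flat$, with both parts axisymmetric and
\[
\|\zeta^\sharp\|_\infty\le\eps^{-7/2},\qquad\|\zeta^\flat\|_*\le\eps^{-5/2}.
\]
Then, with $K=C(1+E)$,
\begin{align}
|v(x)|&\le K\eps^{-2}(r+\eps)^{1/2}&&\text{for all }x,\label{v1}\\
|v(x)-v(y)|&\le K\eps^{-11/6}|x-y|^{1/3}&&\text{for }x,y\in\{r\le2\eps\}.\label{v2}
\end{align}
\end{prop}

\begin{proof}
Let $0<\ell\le\eps$, and let $S$ be the set swept out by $B(x,\ell)$ under the rotations about the axis. It lies in a slab, and $|S|\approx\ell^2(r+\ell)$. For axisymmetric $h$ we claim that
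\[
\MM_\ell h(x)\lesssim\frac1{|S|}\int_S|h|.
\]
Indeed, if $r\le2\ell$, then $|S|\approx\ell^3$. Otherwise $S$ contains at least $cr/\ell$ disjoint rotated copies of the ball.

We apply this to $|v|$ and to $\zeta^\flat$. With $d=r+\eps\ge r+\ell$ we obtain
\begin{equation}\label{avg}
\MM_\ell v\lesssim E\big(1+\ell^{-1}(r+\ell)^{-1/2}\big),\qquad\MM_\ell\omega\lesssim d\,\eps^{-7/2}+d^{2/3}\ell^{-2/3}\eps^{-5/2}.
\end{equation}
By \eqref{tele} and \eqref{bs},
\[
|v(x)|\lesssim E\big(1+\ell^{-1}(r+\ell)^{-1/2}\big)+\ell d\,\eps^{-7/2}+\ell^{1/3}d^{2/3}\eps^{-5/2}.
\]
Choose $\ell=\eps^{3/2}d^{-1/2}\le\eps$. Then $r+\ell\ge d/2$, so the first term is $\lesssim E\eps^{-3/2}\le E\eps^{-2}d^{1/2}$. Each of the other two terms equals $\eps^{-2}d^{1/2}$. This proves \eqref{v1}.

On the convex set $\{r\le2\eps\}$, \eqref{bs} and \eqref{avg} give, for $i=0,1$ and $\ell\le\eps$,
\[
|\nabla^iJ_\eps v|\lesssim E\eps^{-11/6}\eps^{1/3-i},\qquad|\nabla^iw_\ell|\lesssim\eps^{-11/6}\ell^{1/3-i}.
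\]
Hence
\[
|v(x)-v(y)|\lesssim(1+E)\,\eps^{-11/6}\sum_{\ell=2^{-n}\eps}\min\big(\ell^{1/3},\ell^{-2/3}|x-y|\big),
\]
which gives \eqref{v2}.
\end{proof}

\section{Proof of Theorem \ref{theo1}}\label{sec4}

\subsection{A priori estimates}
In this subsection $3\le p\le\infty$, and we work in the space
\[
\YY_3=\XX^2_{3,1},\qquad\YY_p=\XX^{4/3+2/p}_{p,\infty}\quad(p>3).
\]
Corollary \ref{local} applies to $\YY_p$. For $p<\infty$ it also applies to $\XX^{1+3/p}_{p,1}$, which contains $\YY_p$.

\subsubsection{Energy estimates}

\begin{prop}\label{energy}
Let $U_n^0=(v_n^0,\rho_n^0)$ be smooth data. Assume that they converge in $\XX^{1+3/p}_{p,1}$ if $p<\infty$, and that they are bounded in $L^2$ if $p=\infty$. For every $T>0$ there are $n_0$ and $M$ such that the corresponding smooth solutions $(v_n,\rho_n)$ satisfy
\[
\|v_n(t)\|_{L^2+L^\infty}\le M
\]
for all $n\ge n_0$, all $\nu\ge0$, and all $t\le T$ in their interval of existence.
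\end{prop}

\begin{proof}
If $p=\infty$, use $\|v_n(t)\|_2\le\|v_n^0\|_2+t\|\rho^0_n\|_2$. Let $p<\infty$. Choose $n_0$ so large that Corollary \ref{local}(b), in $\XX^{1+3/p}_{p,1}$, applies on $[0,T]$ to the data $U_n^0-U^0_{n_0}$ for all $n\ge n_0$. The solution $(\bar v,\bar\rho)$ with these data and viscosity $\nu$ satisfies
\[
\|\bar v\|_{L^\infty_TW^{1,\infty}}+\|\bar\rho\|_{L^1_TW^{1,\infty}}\le C_T.
\]
The $L^2$ estimate for the difference of two solutions gives
\[
\|(v_n-\bar v,\rho_n-\bar\rho)(t)\|_2\le\|U^0_{n_0}\|_2\exp\int_0^t\big(1+\|\nabla\bar v\|_\infty+\|\nabla\bar\rho\|_\infty\big)d\tau.
\]
The claim follows by writing $v_n=(v_n-\bar v)+\bar v$.
\end{proof}

\subsubsection{Strong estimates}
Let $(v,\rho)$ be a smooth axisymmetric solution on $[0,T']$, where $T'\le T$. Assume that
\begin{equation}\label{H}
\|(v^0,\rho^0)\|_{\YY_p}\le M,\qquad\sup_{t\le T'}\|v(t)\|_{L^2+L^\infty}\le M,\qquad\text{and }\ \nu\le M\ \text{ if }p>3.
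\end{equation}
Our goal is to bound $v$ in $W^{1,\infty}$. In the rest of this subsection, the constants $C$ and $c$ depend only on $p$, $M$ and $T$.

By Corollary \ref{local}(b), there is $t_0=t_0(p,M)>0$ such that the solution is bounded in $\YY_p$ on $[0,t_0]$ and $\|\rho\|_{L^1_{t_0}L^\infty}\le C$. We may assume $T'>t_0$. Since $\|\rho(t)\|_\infty$ is nonincreasing,
\begin{equation}\label{start}
\|v(t)\|_{W^{1,\infty}}\le C\quad(t\le t_0),\qquad\|\rho(t)\|_\infty\le C\quad(t\ge t_0/2).
\end{equation}
Set $c_j=2^{3j/p}\|\Delta_j\omega(t_0)\|_p$ and $\alpha=\frac13-\frac1p$. The bound in $\YY_p$ at time $t_0$ gives
\begin{equation}\label{cj}
\sum_jc_j\le C\quad\text{if }p=3,\qquad c_j\le C2^{-j\alpha}\quad\text{if }p>3.
\end{equation}

For $t\ge t_0$, let $\Omega_j$ solve \eqref{lin} with $G=0$ and $\Omega_j(t_0)=\Delta_j\omega(t_0)$. Let $\Omega^\sharp$ solve \eqref{lin} with $G=\curl(\rho e_z)=-\partial_r\rho\,e_\theta$ and $\Omega^\sharp(t_0)=0$. Put $f_j=\Omega_j^\theta/r$ and $\zeta^\sharp=(\Omega^\sharp)^\theta/r$. By \eqref{om} and linearity,
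\[
\omega=\Omega^\sharp+\sum_j\Omega_j,\qquad\zeta=\zeta^\sharp+\zeta^\flat,\qquad\zeta^\flat:=\sum_jf_j.
\]
Lemma \ref{linear}, \eqref{axis} and Bernstein's inequality give
\begin{equation}\label{blocks}
\|f_j\|_\infty\lesssim2^jc_j,\qquad\|\Omega_j\|_\infty\lesssim e^Ac_j,\qquad\|\nabla\Omega_j\|_\infty\lesssim e^{CV}2^jc_j.
\end{equation}
When $p=3$ they also give
\begin{equation}\label{blocks3}
\|f_j\|_3\lesssim c_j,\qquad\|\Omega_j\|_3\le e^A2^{-j}c_j.
\end{equation}

The following is the main estimate of the paper.

\begin{prop}\label{key}
Under \eqref{H}, we have $\|\zeta^\sharp(t)\|_\infty+\|\zeta^\flat(t)\|_*\le C$ for $t_0\le t\le T'$.
\end{prop}

\begin{proof}
Define the finite, nondecreasing function
\[
N(t)=\sup_{t_0\le\tau\le t}\max\big(1,\ \|\zeta^\sharp(\tau)\|_\infty^{2/7},\ \|\zeta^\flat(\tau)\|_*^{2/5}\big).
\]
Fix $t\ge t_0$ and let $\eps=1/N(t)$. By Proposition \ref{velocity}, the bounds \eqref{v1} and \eqref{v2} hold at all times in $[t_0,t]$, with a constant $1\le K\le C$. After enlarging $K$, they also hold on $[t_0/2,t_0]$, by \eqref{start}.

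\smallskip
\noindent\emph{Step 1: the part created by the buoyancy.} For $x\in\RR^3$ set
\[
\lambda=c\,K^{-1}\eps^2(r+\eps)^{-1/2},\qquad c=\min\big(\tfrac12,\sqrt{t_0/2}\big).
\]
Then $\lambda\le\eps^{3/2}/K\le\eps$ and $\lambda^2\le t_0/2$. On $B(x,\lambda)$ the function $r+\eps$ is at most twice its value at $x$. So \eqref{v1} gives $|v|\le\lambda^{-1}$ on $(t-\lambda^2,t]\times B(x,\lambda)$.

If $r\ge\eps$, the first part of Lemma \ref{interior} and \eqref{start} give
\[
\frac{|\partial_r\rho(t,x)|}r\le\frac C{\lambda r}\le C\eps^{-2}r^{-1/2}\le C\eps^{-5/2}.
\]
If $r\le\eps$, then $B(x,\lambda)\subset\{r\le2\eps\}$, and $K\eps^{-11/6}\le K^{4/3}\eps^{-2}\le\lambda^{-4/3}$. By \eqref{v2}, the second part of Lemma \ref{interior} applies. With \eqref{axis} it gives
\[
\frac{|\partial_r\rho(t,x)|}r\le|\nabla^2\rho(t,x)|\le C\lambda^{-2}\le C\eps^{-3}.
\]
Thus $\|\partial_r\rho(t)/r\|_\infty\le CN(t)^3$ for every $t\ge t_0$. By \eqref{l3},
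\begin{equation}\label{sharp}
\|\zeta^\sharp(t)\|_\infty\le C\int_{t_0}^tN^3\,d\tau.
\end{equation}

\smallskip
\noindent\emph{Step 2: the transported part.} We claim that
\begin{equation}\label{flat}
\|\zeta^\flat(t)\|_*\le CD^{2/5},\qquad D:=\Big(1+\int_{t_0}^tN^2\,d\tau\Big)^2.
\end{equation}
If $p=3$, then $\|\zeta^\flat\|_*\le\sum_j\|f_j\|_3\le C$ by \eqref{cj} and \eqref{blocks3}.

Let $p>3$. Fix $0<\delta<\min(\alpha,\frac1{15})$. For $\sigma=\pm\delta$ define $m$ and $\kappa$ by
\[
\frac1m=\frac13-\sigma,\qquad\frac1\kappa=\frac1m-\frac1p,\qquad\text{so that}\quad\frac52<m\le\kappa<\infty.
\]
By \eqref{v1}, $|v(\tau,x)|\le KN(\tau)^2(1+r)^{1/2}$ for $\tau\ge t_0$. With our choice of $D$ and with $\nu\le M$, the estimate \eqref{l4} gives, for every $z_0$,
\[
\int_{|z-z_0|\le1}|f_j(t)|^mdx\le C\int\phi\,|f_j(t_0)|^mdx.
\]
By \eqref{axis},
\[
|f_j(t_0)|\le\frac{h_j}{r+2^{-j}},\qquad h_j:=|\Delta_j\omega(t_0)|+2^{-j}|\nabla\Delta_j\omega(t_0)|,
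\]
and $\|h_j\|_p\le C2^{-j(1/3+2/p)}$ by \eqref{cj}. Since $\kappa>\frac52$, \eqref{phi} gives
\[
\int\phi\,(r+2^{-j})^{-\kappa}dx\le CD\int_0^\infty\langle r\rangle^{1/2}(r+2^{-j})^{-\kappa}r\,dr\le CD\,2^{j(\kappa-2)}.
\]
We now use H\"older's inequality, together with $\phi^{\kappa/m}\le\phi$:
\[
\|f_j(t)\|_{L^m(|z-z_0|\le1)}\le CD^{1/\kappa}\,2^{j(1-2/\kappa)}\,2^{-j(1/3+2/p)}\le CD^{2/5}\,4^{j\sigma}.
\]
This is the step that determines the exponent $\frac43+\frac2p$. For any set $S$ in the slab, the two choices of $\sigma$ give
\[
\int_S|f_j(t)|\,dx\le CD^{2/5}|S|^{2/3}\min\big((4^j|S|)^\delta,(4^j|S|)^{-\delta}\big).
\]
The sum over $j$ of the minimum is bounded independently of $|S|$. This proves \eqref{flat}.

\smallskip
\noindent\emph{Step 3: conclusion.} By \eqref{flat}, H\"older's inequality in time and $N\ge1$,
\[
\|\zeta^\flat(t)\|_*^{7/5}\le C\Big(1+\int_{t_0}^tN^2d\tau\Big)^{28/25}\le C\Big(1+\int_{t_0}^tN^3d\tau\Big).
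\]
Together with \eqref{sharp}, this gives $N(t)^{7/2}\le CI(t)$, where $I(t)=1+\int_{t_0}^tN^3d\tau$. Hence $I'\le CI^{6/7}$ almost everywhere. So $I$ is bounded on $[t_0,T']$, and so is $N$.
\end{proof}

We can now control the stretching term and the vorticity.

\begin{prop}\label{vort}
Under \eqref{H}, for $t_0\le t\le T'$,
\[
A(t)+\|\omega(t)\|_\infty+\|v(t)\|_{C^{1/3}}+\|\nabla\rho(t)\|_\infty+\|\nabla^2\rho(t)\|_\infty\le C.
\]
\end{prop}

\begin{proof}
By \eqref{str} and Proposition \ref{key},
\[
A'\le C+C\sum_{n\ge0}\mu_n(\zeta^\flat).
\]
If $p=3$, then \eqref{mu}, \eqref{blocks} and \eqref{blocks3} give
\[
\sum_n\mu_n(\zeta^\flat)\lesssim\sum_jc_j\sum_n\min\big(2^{j-n},1,e^A2^{n-j}\big)\le C(1+A).
\]
If $p>3$, then \eqref{mu}, \eqref{cj} and \eqref{blocks} give
\[
\mu_n(\zeta^\flat)\le C\sum_j2^{-j\alpha}\min(2^{j-n},e^A)\le Ce^A2^{-n\alpha}.
\]
We also have $\mu_n(\zeta^\flat)\lesssim\|\zeta^\flat\|_*\le C$, so again
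\[
\sum_n\mu_n(\zeta^\flat)\le C\sum_n\min(1,e^A2^{-n\alpha})\le C(1+A).
\]
In both cases Gronwall's lemma gives $A\le C$.

Let $P(t)=1+\sup_{t_0\le\tau\le t}\|\omega(\tau)\|_\infty$. By \eqref{hol} and \eqref{start}, $\|v(\tau)\|_{C^{1/3}}\le CP(t)$ for $\tau\le t$. Lemma \ref{interior}, with $\lambda=c/P(t)$ and $c$ small, gives
\[
\|\nabla\rho(t)\|_\infty\le CP(t),\qquad\|\nabla^2\rho(t)\|_\infty\le CP(t)^2.
\]
Applying \eqref{l1} to $\omega$ and using the first of these bounds, we get $P(t)\le C+C\int_{t_0}^tP\,d\tau$. Hence $P\le C$, and all the remaining bounds follow.
\end{proof}

\begin{prop}\label{lip}
Under \eqref{H}, we have $\|v\|_{L^\infty_{T'}W^{1,\infty}}+\|\rho\|_{L^1_{T'}W^{1,\infty}}\le C$.
\end{prop}

\begin{proof}
Let $t\ge t_0$. Since $A\le C$, \eqref{blocks} gives
\[
\sum_{k\ge j}\|\Delta_k\Omega_j\|_\infty\le Cc_j\sum_{k\ge j}\min(1,2^{j-k}e^{CV})\le Cc_j(1+V).
\]
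For the low frequencies we distinguish the two cases. If $p=3$, Bernstein's inequality and \eqref{blocks3} give $\sum_{k<j}\|\Delta_k\Omega_j\|_\infty\lesssim2^j\|\Omega_j\|_3\le Cc_j$. If $p>3$, this sum is at most $C(j+1)c_j$, which is summable in $j$ by \eqref{cj}. Thus
\[
\sum_j\|\Omega_j\|_{B^0_{\infty,1}}\le C(1+V).
\]
By \eqref{l1}, \eqref{l2} and Proposition \ref{vort}, $\|\Omega^\sharp\|_\infty\le C$ and $\|\nabla\Omega^\sharp\|_\infty\le Ce^{CV}$. As above, this gives $\|\Omega^\sharp\|_{B^0_{\infty,1}}\le C(1+V)$. Therefore
\[
V'=\|\nabla v\|_\infty\lesssim\|v\|_\infty+\|\omega\|_{B^0_{\infty,1}}\le C(1+V).
\]
Gronwall's lemma bounds $V$, and then $\|\nabla v\|_\infty$. The interval $[0,t_0]$ is covered by \eqref{start}. The bound on $\rho$ follows from Corollary \ref{local}(a).
\end{proof}

\subsection{Existence and uniqueness}\label{exist}
Let $(s,p,q)$ and $U^0=(v^0,\rho^0)$ be as in Theorem \ref{theo1}, and put $\bar p=\max(p,3)$. Then $\XX^s_{p,q}\hookrightarrow\YY_{\bar p}$. Fix a weight $\Psi$ with $F_0<\infty$, such that $\Psi_j\to\infty$ if $q<\infty$. We set
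\[
m=p\quad\text{if }p<\infty,\qquad m=10\quad\text{if }p=\infty.
\]
The reason for the second choice is the embedding $L^2\cap B^{4/3}_{\infty,\infty}\hookrightarrow B^{16/15}_{10,\infty}$. Any solution in the class of the theorem therefore satisfies
\begin{equation}\label{class}
v\in L^\infty_T(W^{1,\infty}\cap B^\gamma_{m,\infty})\ \text{ for some }1<\gamma<2,\qquad\rho\in L^1_T(L^m\cap W^{1,\infty}).
\end{equation}

\subsubsection*{Existence}
Let $\chi\in C_c^\infty(\RR^3)$ be radial and equal to $1$ near the origin. Define
\[
v_n^0=\mathbb P\big(\chi(\cdot/R_n)S_nv^0\big),\qquad\rho^0_n=\chi(\cdot/R_n)S_n\rho^0.
\]
Fix an integer $k>s+3$. We take $R_n$ so large that $U_n^0=(v_n^0,\rho_n^0)$ is within $2^{-n}$ of $S_nU^0$ in $W^{k,p}$, or in $H^k$ if $p=\infty$. These data are smooth and axisymmetric, and their weighted norms $F_0$ are bounded. If $p<\infty$, they converge to $U^0$ in $\XX^{1+3/\bar p}_{\bar p,1}$.

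Fix $T>0$. In case (ii), restrict $\nu$ to a bounded interval. By Proposition \ref{energy}, the smooth solutions $(v_n,\rho_n)$ satisfy \eqref{H} with $\bar p$ in place of $p$, for large $n$ and with $M$ independent of $n$ and $\nu$. By Proposition \ref{lip} and Corollary \ref{local}(a), they exist on $[0,T]$, and $\int_0^TL\,dt$ is bounded. Proposition \ref{besov} then gives
\begin{equation}\label{unif}
F(T)\le C,
\end{equation}
uniformly in $n$ and $\nu$. If $p=\infty$, the energy estimate also bounds the solutions in $L^\infty_TL^2$.

Since $s>1$, interpolation in \eqref{unif} bounds $\rho_n$ in $L^2_TL^m$. For fixed $\nu$, the equations show that every dyadic block of $(v_n,\rho_n)$ is equicontinuous in time. So, along a subsequence, $v_n\to v$ locally uniformly, while $\nabla v_n\rightharpoonup\nabla v$ and $\rho_n\rightharpoonup\rho$ weakly in $L^2_TL^m$. This is enough to pass to the limit in \eqref{NS}. By Fatou's lemma the limit satisfies \eqref{unif}, and hence the bounds stated in the theorem. Its dyadic blocks are continuous in time with values in $L^p$. If $q<\infty$, \eqref{unif} makes the series of these blocks converge uniformly on $[0,T]$ in $B^s_{p,q}\times B^{s-2}_{p,q}$, which gives the continuity in time. The solutions obtained for different $T$ agree, by the uniqueness that we prove next.

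\subsubsection*{Uniqueness}
Let $(\tilde v,\tilde\rho)$ and $(v,\rho)$ be solutions satisfying \eqref{class}, with the same data and with viscosities $\nu$ and $\nu'$. The differences $W=\tilde v-v$ and $\eta=\tilde\rho-\rho$ vanish at $t=0$ and solve
\begin{equation}\label{diff}
\left\{\begin{array}{l}
\partial_tW+\tilde v\cdot\nabla W-\nu\Delta W=G+(\nu-\nu')\Delta v,\\
\partial_t\eta+\tilde v\cdot\nabla\eta-\Delta\eta=-W\cdot\nabla\rho.
\end{array}\right.
\end{equation}
Using $\dv(\tilde v\cdot\nabla W)=\dv(W\cdot\nabla\tilde v)$, we can write
\[
G=\eta e_z-W\cdot\nabla v-\nabla\Delta^{-1}\dv(\eta e_z-W\cdot\nabla v-W\cdot\nabla\tilde v).
\]
Hence
\begin{equation}\label{G}
\|G\|_m\lesssim\|\eta\|_m+(\|\nabla v\|_\infty+\|\nabla\tilde v\|_\infty)\|W\|_m,\qquad\|\eta(t)\|_m\le\int_0^t\|\nabla\rho\|_\infty\|W\|_m\,d\tau.
\end{equation}
Here and below, the $L^m$ estimates are justified by mollification and Friedrichs' commutator lemma, since $\tilde v$ is Lipschitz. If $\nu=\nu'$, then $\|W(t)\|_m\le\int_0^t\|G\|_m\,d\tau$, and Gronwall's lemma gives $W=0$ and $\eta=0$. This completes the proof of (a).

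\subsection{Inviscid limit}
We apply \eqref{diff} with $(\tilde v,\tilde\rho)=(v_\nu,\rho_\nu)$, $0<\nu\le1$ and $\nu'=0$. The constants below do not depend on $\nu$.

Suppose first that $p<\infty$, and that $s>2$ or $(s,q)=(2,1)$. Then $\Delta v\in L^\infty_TL^p$. The $L^p$ estimate for $W$, \eqref{G} and Gronwall's lemma give $\|(W,\eta)\|_{L^\infty_TL^p}\le C\nu$, which is \eqref{rate}.

In the remaining cases $m\ge3$. For an integer $n\ge0$ we write
\[
\nu\Delta v=\nu\Delta S_nv+\nu\dv H,\qquad H=\nabla(v-S_nv).
\]
We multiply the equation of each component $W^i$ by $|W^i|^{m-2}W^i$ and integrate the term containing $H$ by parts. Young's inequality and the dissipation $(m-1)\nu\int|W^i|^{m-2}|\nabla W^i|^2$ then give
\[
\frac d{dt}\|W^i\|_m^2\lesssim\big(\|G\|_m+\nu\|\Delta S_nv\|_m\big)\|W^i\|_m+\nu\|H\|_m^2.
\]
By \eqref{class}, \eqref{G} and Gronwall's lemma,
\[
\|(W,\eta)\|_{L^\infty_TL^m}\le C\big(\nu\,2^{n(2-\gamma)}+\sqrt\nu\,2^{n(1-\gamma)}\big).
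\]
Choosing $2^n\approx\nu^{-1/2}$ gives the bound $C\nu^{\gamma/2}$. If $p<\infty$ and $s<2$, we can take $\gamma=s$, and this completes the proof of \eqref{rate}. In every case, $(W,\eta)\to0$ in $L^\infty_TL^m$.

Finally, we separate low and high frequencies at any level $n\ge0$. Bernstein's inequality and \eqref{unif} give
\[
\|(W,\eta)\|_{L^\infty_T(B^s_{p,q}\times B^{s-2}_{p,q})}\le C2^{n(s+1)}\|(W,\eta)\|_{L^\infty_TL^m}+\frac C{\Psi_n}.
\]
If $q<\infty$, we let $\nu\to0$ and then $n\to\infty$. If $q=\infty$, the same inequality holds in the norm of index $s'<s$, with $2^{-n(s-s')}$ in place of $1/\Psi_n$. This proves (b) and completes the proof of Theorem \ref{theo1}.\qed

\end{document}
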